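\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assu}{Assumptions}

\newcommand{\ttO}{\mathtt{O}}
\newcommand{\ttV}{\mathtt{V}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oM}{\mathcal{M}}
\newcommand{\bfk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\SGrad}{\textsf{SGrad}}
\newcommand{\Fac}{\textsf{Fac}}
\newcommand{\BU}{\textsf{BU}}

\title{A Yoneda lemma for Markl operads over operadic categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

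\begin{document}
\maketitle

\begin{abstract}
Batanin and Markl showed that, over a suitable operadic category, a strictly
unital $1$-connected operad is the same thing as a system of partial
compositions. We give a short and complete proof of their theorem. The total
composition is characterized as the only normalized family of maps that
commutes with partial compositions and isomorphisms acting on the right. Its
existence comes down to one commutative square, and its associativity follows
from its uniqueness. The argument uses neither strict unitality nor the unique
fiber condition.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In an operad one may substitute into all inputs at once, or into one input at a
time. Over an operadic category $\ttO$, the first option leads to
$\ttO$-operads, which have a composition law $\gamma_f$ for every morphism $f$.
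The second leads to Markl $\ttO$-operads, which have an action of isomorphisms
and a binary law $\circ_\phi$ for every elementary morphism $\phi$. The
comparison theorem of Batanin and Markl \cite[Theorem~6.5]{env} identifies the
two notions in the strictly unital $1$-connected case. It links the operads
of~\cite{duodel} with those for which Koszul duality is developed
in~\cite{kodu}.

\bigskip
\noindent{\bf History.}
For May's operads the comparison is classical, see
\cite[Observation~1.2]{models} or \cite[Proposition~13]{handbook}: one defines
$\gamma$ by iterating the $\circ_i$'s. The proof in~\cite{env} follows this
pattern. It writes a morphism as an isomorphism followed by a chain of
elementary morphisms, and argues that the resulting operation depends on neither
choice. The operad axioms are left to the reader. A direct check of
associativity has to compare the decompositions of two arbitrary morphisms, of
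their composite, and of all the induced maps of fibers. We know of no other
proof in this generality. The theorem is applied in~\cite{perm}; related work on
Markl operads and on factorizations can be found in \cite{trnka}
and~\cite{pita}.

\bigskip
\noindent{\bf The method.}
Call a morphism \emph{basic} if it is invertible or elementary. Basic morphisms
act on a Markl operad from the right. We look for composition laws satisfying
\[
\gamma_{\id}(x;\one)=x,\qquad
\gamma_f(x;y)\cdot a=\gamma_{fa}(x;y\cdot a)\quad\text{for basic $a$.}
\]
As in the Yoneda lemma, a family of maps satisfying the second equation is
determined by its value at the identity. Both sides of the associativity axiom
are such families, so they are equal. To construct $\gamma$ we insert the
arguments from left to right. The corresponding tower of morphisms is natural
in~$f$, so a basic morphism gives a ladder, and each square of the ladder is a
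single instance of an axiom. No chain of elementary morphisms is ever
rearranged. Read in the opposite direction, the second equation gives the axioms
of a Markl operad in a line each.

Several ingredients are not new. The formula for $\gamma$ is the classical one,
and the use of blow-ups to decompose a morphism comes from~\cite{env}. The
reading of the weak blow-up axiom as unique lifting appears in
\cite[Remark~2.5]{env} and~\cite{hackney}. Reducing associativity to generators
is the idea of Light's test \cite[\S1.2]{CP}, and of Dedekind's treatment of
addition by the recursion $x+(y+1)=(x+y)+1$. Our contribution is to combine them
in Proposition~\ref{yoneda}. From~\cite{env} we take only definitions; every
fact we need is proved here.

\bigskip
\noindent{\bf The plan.}
Section~\ref{s1} fixes the definitions and Section~\ref{s2} constructs the
towers. The theorem is stated in Section~\ref{s3}. There we also make explicit
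two conventions on units on which the original proof relies, and show that the
theorem fails without either. Section~\ref{s4} contains the Yoneda lemma, from
which the theorem is deduced in Section~\ref{s5}.

\section{Operadic categories and operads}\label{s1}

An \emph{operadic category} \cite{duodel} is a category $\ttO$ with a
cardinality functor $T\mapsto|T|$ to finite ordinals and arbitrary maps, and
with the following data. Each connected component has a chosen terminal object,
called \emph{trivial} and denoted by $U$. Each $f:T\to S$ has \emph{fibers}
$f^{-1}(i)\in\ttO$, $i\in|S|$; the cardinality of $f^{-1}(i)$ is identified
with the ordered subset $|f|^{-1}(i)$ of $|T|$. A further morphism $a:T'\to T$
has \emph{fiber maps} $a_i:(fa)^{-1}(i)\to f^{-1}(i)$, and $|a_i|$ is the
restriction of $|a|$. The axioms are:
\begin{itemize}
\item[(O1)] Trivial objects have cardinality $1$, and the fibers of identities
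are trivial.
\item[(O2)] Taking the $i$th fiber is a functor $\ttO/S\to\ttO$. For trivial $S$
it is the domain functor.
\item[(O3)] For $T''\xrightarrow{b}T'\xrightarrow{a}T\xrightarrow{f}S$,
$j\in|T|$ and $i=|f|(j)$, one has $a_i^{-1}(j)=a^{-1}(j)$ and $(b_i)_j=b_j$.
\end{itemize}
Computing the fiber of $a_i$ by (O2) and by (O3), one gets
\begin{equation}\label{trivfib}
(fa)^{-1}(i)=a^{-1}(j)\quad\text{if $f^{-1}(i)$ is trivial and $|f|(j)=i$.}
\end{equation}
A morphism $f$ is \emph{ordered} if $|f|$ preserves the order, and a
\emph{quasibijection} if all its fibers are trivial. An object is \emph{local
terminal} if it is terminal in its component; maps to such objects are denoted
by~$!$. A \emph{grading} assigns to each object a number $e(T)\in\mathbb N$ so
that $e(T)=e(S)+\sum_i e(f^{-1}(i))$ for all $f:T\to S$.

\begin{assu}
Throughout, $\ttO$ is graded and has the following three properties.
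\begin{description}
\item[\SGrad] A morphism $T\to S$ is invertible if and only if $e(T)=e(S)$.
\item[\Fac] Every morphism has the form $g\sigma$, with $g$ ordered and $\sigma$
a quasibijection.
\item[\BU] Let $f:T\to S$ be ordered and $\sigma:S\to R$ a quasibijection. For
any morphisms $\pi_j$ with domains $(\sigma f)^{-1}(j)$, $j\in|R|$, there is a
unique factorization $\sigma f=g\pi$ in which $g$ is ordered and $\pi$ has the
fiber maps $\pi_j$.
\end{description}
\end{assu}

By~\eqref{trivfib}, \BU\ is the blow-up axiom of~\cite{env}. For $\sigma=\id$ we
call $\pi$, regarded as a morphism $f\to g$ of $\ttO/S$, the \emph{lift} of
$(\pi_j)$ at $f$.

Since $U$ is the fiber of $\id_U$, we have $e(U)=0$. By \SGrad, the local
terminal objects are therefore those of grade $0$, and the isomorphisms are the
morphisms whose fibers all have grade $0$. In particular quasibijections are
invertible. Thus our assumptions are those of \cite[Section~6]{env} with the
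unique fiber condition omitted.

\medskip
\noindent{\bf Conventions.}
Let $(\ttV,\ot,\bfk)$ be a symmetric monoidal category. We write its morphisms
as formulas in which each variable occurs exactly once, the symmetry being
inserted where variables change places. Maps out of $\bfk$ are written as
constants. For a collection $\{\oP(T)\}_{T\in\ttO}$ in $\ttV$ we put
$\oP(f)=\bigotimes_i\oP(f^{-1}(i))$, with variable $y=(y_i)$.

\begin{definition}\label{operad}
An \emph{$\ttO$-operad} is a collection $\oP$ with units $\eta_U:\bfk\to\oP(U)$
for trivial $U$, and maps $\gamma_f:\oP(S)\ot\oP(f)\to\oP(T)$ for $f:T\to S$,
such that
\begin{align}
\gamma_f\big(\gamma_g(x;y);z\big)
&=\gamma_{gf}\Big(x;\big(\gamma_{f_i}(y_i;z|_i)\big)_{i\in|R|}\Big)
\quad\text{for }T\xrightarrow{f}S\xrightarrow{g}R,\label{assoc}\\
\gamma_{\id}(x;\one)&=x,\qquad \gamma_!(\eta_U;y)=y.\label{unit}
\end{align}
Here $z|_i=(z_j)_{|g|(j)=i}$, and $\one$ is the tuple of units.
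\end{definition}

\section{Elementary morphisms and towers}\label{s2}

An ordered morphism is \emph{elementary at $m$} if its fiber over $m$ has
positive grade and its other fibers are trivial. The first lemma, with its
argument, is \cite[Corollary~2.6]{env}.

\begin{lemma}\label{ordqb}
An ordered quasibijection $q:T\to S$ is an identity.
\end{lemma}

\begin{proof}
The fiber maps of $q:q\to\id_S$ in $\ttO/S$ are morphisms between trivial
objects, hence identities. So $q$ and $\id_T$ are lifts of the same family
at~$q$.
\end{proof}

\begin{lemma}\label{local}
Let $T'\xrightarrow{a}T\xrightarrow{f}S$ be morphisms.
\begin{itemize}
\item[(i)] The morphism $a$ is invertible if and only if all $a_i$ are.
\item[(ii)] If $a$ is elementary at $m$ and $l=|f|(m)$, then $a_l$ is elementary
at $m$, with the same nontrivial fiber, and the other $a_i$ are identities. The
converse holds if $f$ and $fa$ are ordered.
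\end{itemize}
\end{lemma}

\begin{proof}
By (O3), the fibers of $a$ are those of the $a_i$ taken together. This
gives~(i). If $a$ is ordered, so are all $a_i$. The converse holds when $f$ and
$fa$ are ordered, because $|a|$ is then the ordinal sum of the $|a_i|$. Together
with Lemma~\ref{ordqb} this gives~(ii).
\end{proof}

Let $f:T\to S$ be ordered, with fibers $F_1,\dots,F_n$. Its \emph{tower}
\[
T=T^n\xrightarrow{p^n}T^{n-1}\longrightarrow\cdots\longrightarrow
T^1\xrightarrow{p^1}T^0=S
\]
is defined as follows. Put $f^n=f$, and let $p^k:f^k\to f^{k-1}$ be the lift at
$f^k$ of the family consisting of $!:F_k\to U_k$ in place $k$ and identities
elsewhere. Then $f^k:T^k\to S$ is ordered with fibers
$F_1,\dots,F_k,U_{k+1},\dots,U_n$, so $f^0=\id_S$ by Lemma~\ref{ordqb}. Exactly
one point of $|T^{k-1}|$ lies above $k$. The fiber of $p^k$ over this point is
$F_k$, and its other fibers are trivial. By Lemma~\ref{local}, $p^k$ is
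elementary if $e(F_k)>0$ and invertible otherwise.

\begin{lemma}\label{ladder}
Let $f$ and $f'=fa$ be ordered, and mark the tower of $f'$ by primes. There are
morphisms $a^k:f'^k\to f^k$ of $\ttO/S$ with fiber maps
$(a_1,\dots,a_k,\id,\dots,\id)$ such that $a^n=a$, $a^0=\id_S$ and
$p^ka^k=a^{k-1}p'^k$.
\end{lemma}

\begin{proof}
Let $a^k$ be the lift of the stated family at $f'^k$. Then $a^n=a$ and
$a^0=\id_S$. If $a^k$ has target $f^k$, then $p^ka^k$ and $a^{k-1}p'^k$ are both
lifts of $(a_1,\dots,a_{k-1},!,\id,\dots,\id)$ at $f'^k$. So they are equal, and
$a^{k-1}$ has target $f^{k-1}$. The lemma follows by descending induction.
\end{proof}

\section{Markl operads and the comparison theorem}\label{s3}

\begin{definition}\label{markl}
A \emph{unital Markl $\ttO$-operad} consists of a $\ttV$-valued presheaf $\oM$
on the isomorphisms of $\ttO$, units $\eta_U:\bfk\to\oM(U)$ for trivial $U$, and
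a product
\[
\circ_\phi:\oM(S)\ot\oM(F)\to\oM(T)
\]
for each elementary $\phi:T\to S$ with nontrivial fiber $F$. For a local
terminal $u$ put $\eta_u={!^*}\eta_U$, where $!:u\to U$. The axioms are as
follows.
\begin{itemize}
\item[(M1)] If $\phi,\psi$ are composable and elementary at $j,i$ respectively,
and $|\psi|(j)=i$, then
\[
(x\circ_\psi y)\circ_\phi z=x\circ_{\psi\phi}(y\circ_{\phi_i}z).
\]
\item[(M2)] If $\psi'\phi'=\psi''\phi''$, where $\psi',\phi',\psi'',\phi''$ are
elementary at $i,j,k,l$ respectively, and $|\psi'|(j)=k\ne i=|\psi''|(l)$, then
\[
(x\circ_{\psi'}y)\circ_{\phi'}z=(x\circ_{\psi''}z)\circ_{\phi''}y.
\]
\item[(M3)] For $!:T\to U$ with $e(T)>0$, one has $\eta_U\circ_!z=z$.
\item[(M4)] Let $\sigma\phi'=\phi''\omega$, where $\omega,\sigma$ are invertible
and $\phi',\phi''$ are elementary at $i,j$ respectively. Then, with
$u=\sigma^{-1}(j)$,
\[
\sigma^*x\circ_{\phi'}z
=\omega^*\Big(x\circ_{\phi''}(\omega_j^*)^{-1}\big(\eta_u\circ_{\phi'_j}z\big)\Big).
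\]
\end{itemize}
Morphisms are maps of presheaves that preserve products and units.
\end{definition}

These formulas make sense by Lemma~\ref{local} and~\eqref{trivfib}. In (M1), the
morphisms $\phi_i$ and $\psi\phi$ are elementary. In (M2), the variables $y$ and
$z$ belong on both sides to the fibers of $\psi'\phi'$ over $i$ and $k$. In
(M4), the only fiber of $\sigma\phi'=\phi''\omega$ of positive grade lies over
$|\sigma|(i)=j$.

When $u$ is trivial, (M3) turns (M4) into
\begin{equation}\label{equiv}
\omega^*(x\circ_{\phi''}y)=\sigma^*x\circ_{\phi'}\omega_j^*y.
\end{equation}
Axioms (i)--(iii) of \cite[Definition~6.1]{env} are (M1), (M2), and
\eqref{equiv} for quasibijections~$\sigma$. Axiom (M4) is the strengthening of
(iii) postulated for unital Markl operads just before
\cite[Definition~6.3]{env}.

\begin{definition}\label{ext}
An \emph{extended unit} of an $\ttO$-operad $\oP$ is an extension of its units
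to maps $\eta_u:\bfk\to\oP(u)$ for all local terminal $u$, such that
$\gamma_!(\eta_v;\eta_t)=\eta_u$ for each map $!:u\to v$ of local terminal
objects with fiber $t$. Morphisms of operads with extended units preserve
all~$\eta_u$.

A unital Markl operad is \emph{strictly unital} if $z\mapsto\eta_u\circ_!z$ is
an identity for each $!:T\to u$ with $e(T)>0=e(u)$. For an operad with an
extended unit, the same is asked of $z\mapsto\gamma_!(\eta_u;z)$. An operad of
either kind is \emph{$1$-connected} if $\eta_U$ is invertible for all
trivial~$U$.
\end{definition}

\begin{theorem}\label{main}
There is a forgetful functor from $\ttO$-operads with extended units to unital
Markl $\ttO$-operads, which keeps the underlying collections and their maps. It
preserves and reflects strict unitality, and it restricts to an isomorphism
between the subcategories of $1$-connected operads.

In particular, it sends strictly unital $\ttO$-operads to strictly unital Markl
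$\ttO$-operads, and identifies the categories of strictly unital $1$-connected
operads of the two kinds.
\end{theorem}

\begin{remark}
The last sentence is \cite[Theorem~6.5]{env}. Two conventions used in its
original proof are explicit here. First, the extended unit of an $\ttO$-operad,
which is needed to define strict unitality, is part of the structure.
In~\cite{env} it is described as existing uniquely, but this need not hold.
Second, (M4) is an axiom; it does not follow from (i)--(iii) and unitality. Both
points are void if all local terminal objects are trivial. The next example
shows that in general the theorem needs both.
\end{remark}

\begin{example}
Let the objects of $\ttO$ be the elements of the monoid
$C=\mathbb Z/2\times\mathbb N$, all of cardinality~$1$, graded by the second
coordinate. There is one morphism $T\to S$, with fiber $T-S$, if $e(T)\ge e(S)$,
and none otherwise. The trivial object is $(0,0)$. All morphisms are ordered,
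quasibijections are identities, and the lift of $T-S\to G$ is $T\to S+G$. All
assumptions of \cite[Section~6]{env} hold. Let $\ttV$ be the category of
rational vector spaces, so that $\ttO$-operads are $C$-graded unital associative
algebras.

(a) An extended unit is an element of degree $(1,0)$ with square $1$. The
algebra $\mathbb Q$ has none. The algebra $\mathbb Q[t]/(t^2-1)$, with $t$ of
degree $(1,0)$, has two. Both are strict, and the automorphism $t\mapsto-t$
exchanges them. On the other hand, a $1$-connected unital Markl operad that
vanishes in positive grades has no nontrivial automorphism. So extended units
must be specified and preserved.

(b) Put $\oM(T)=\mathbb Q$ for all $T$, with unit $1$ and all products given by
multiplication. Let non-identity isomorphisms act by $-1$ in positive grades and
by $1$ in grade $0$. Axioms (M1)--(M3) hold, and so does \eqref{equiv} for
$\sigma=\id$. Moreover $\oM$ is strictly unital and $1$-connected. But for
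$\omega=\id_{(0,2)}$ and $\sigma:(0,1)\to(1,1)$, Axiom (M4) reads $-xz=xz$.
Hence $\oM$ does not come from an $\ttO$-operad.
\end{example}

\section{Equivariant families}\label{s4}

Let $\oM$ be a unital Markl operad and $a:T'\to T$ a basic morphism, that is, an
invertible or elementary one. For a variable $x$ of $\oM(T)$ write
\[
x\cdot a=\begin{cases}
a^*x&\text{if $a$ is invertible,}\\
x\circ_az&\text{if $a$ is elementary.}
\end{cases}
\]
In the second case $z$ is an extra variable, the \emph{label} of $a$, which we
suppress. For $f:T\to S$ and a variable $y$ of $\oM(f)$, put
$y\cdot a=(y_i\cdot a_i)_{i\in|S|}$, with values in $\oM(fa)$. This is defined
by Lemma~\ref{local}: if $a$ is elementary, then exactly one $a_i$ is
elementary, and it inherits the label.

\begin{definition}\label{family}
Let $S\in\ttO$ and $X\in\ttV$. A family of maps $\beta_f:X\ot\oM(f)\to\oM(T)$,
indexed by all $f:T\to S$, is \emph{equivariant} if
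\begin{equation}\label{star}
\beta_f(x;y)\cdot a=\beta_{fa}(x;y\cdot a)\quad\text{for all basic $a:T'\to T$.}
\end{equation}
\end{definition}

\begin{proposition}\label{yoneda}
Let $\oM$ be a $1$-connected unital Markl operad and $S\in\ttO$.
\begin{itemize}
\item[(i)] An equivariant family $\beta$ is determined by the map
$x\mapsto\beta_{\id}(x;\one)$.
\item[(ii)] There is an equivariant family $\gamma$ with $X=\oM(S)$ and
$\gamma_{\id}(x;\one)=x$.
\end{itemize}
\end{proposition}

\begin{proof}
All $\eta_u$ are invertible. So a map with a variable in $\oM(u)$ may be
defined, and an equation checked, by setting that variable equal to $\eta_u$.
For a step $p^k$ of a tower with $e(F_k)=0$ we define
$w\circ_{p^k}\eta_{F_k}=(p^k)^*w$. Then $w\circ_{p^k}y_k$ has a meaning for
every step.

(i) Let $f$ be ordered, and let $y^k$ consist of $y_1,\dots,y_k$ followed by
units. Apply~\eqref{star} to $a=p^k$, and use (M3) if $e(F_k)>0$ or
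${!^*}\eta_{U_k}=\eta_{F_k}$ if $e(F_k)=0$. This gives
$\beta_{f^{k-1}}(x;y^{k-1})\circ_{p^k}y_k=\beta_{f^k}(x;y^k)$. So $\beta_f$ is
determined by $\beta_{\id}(-;\one)$. By \Fac, any morphism has the form
$g\omega$ with $g$ ordered and $\omega$ invertible. As $y\mapsto y\cdot\omega$
is invertible, \eqref{star} determines $\beta_{g\omega}$ from $\beta_g$.

(ii) \emph{Ordered morphisms.} For ordered $f$ put
\begin{equation}\label{gamma}
\gamma_f(x;y)=\big(\cdots(x\circ_{p^1}y_1)\circ_{p^2}\cdots\big)\circ_{p^n}y_n.
\end{equation}
The tower of $\id_S$ consists of identities, so $\gamma_{\id}(x;\one)=x$.

Let $a$ be basic, with $f$ and $f'=fa$ ordered. Abbreviate the $k$th square of
Lemma~\ref{ladder} as
\[
\xymatrix@C=5em{
T'^k\ar[r]^{b=a^k}\ar[d]_{p'=p'^k}&T^k\ar[d]^{p=p^k}\\
T'^{k-1}\ar[r]^{c=a^{k-1}}&T^{k-1}.}
\]
All four sides are basic by Lemma~\ref{local}. We claim that
\begin{equation}\label{exchange}
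(w\circ_py_k)\cdot b=(w\cdot c)\circ_{p'}(y_k\cdot a_k).
\end{equation}
Applying this to~\eqref{gamma} for $k=n,\dots,1$ gives~\eqref{star}, because
$a^n=a$ and $a^0=\id$.

To prove the claim, let $j\in|T^{k-1}|$ be the point above $k$. By (O3), the
fiber $c^{-1}(j)$ is trivial. By (O3) and (O2), the fiber map of $b$ over $j$ is
$a_k$. Instances of (M4) and~\eqref{equiv} are specified below by the quadruple
$(\phi',\phi'',\omega,\sigma)$.

Suppose that $a$ is invertible; then so are $b$, $c$ and $a_k$. If $e(F_k)>0$,
the claim is \eqref{equiv} for $(p',p,b,c)$. If $e(F_k)=0$, it is the
functoriality $b^*p^*w=p'^*c^*w$.

Suppose that $a$ is elementary at a point above $l\in|S|$, with label $z$.
\begin{itemize}
\item If $l>k$, then $b$, $c$ and $a_k$ are identities, and there is nothing to
prove.

\item If $l=k$, then $c=\id$ and $b$ is elementary at a point above $j$. The
claim reads
\[
(w\circ_py_k)\circ_bz=w\circ_{p'}(y_k\circ_{a_k}z).
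\]
If $e(F_k)>0$, this is (M1). If $e(F_k)=0$, it is (M4) for $(b,p',\id,p)$.

\item If $l<k$, then $a_k=\id$ and $b,c$ are elementary. The claim reads
\[
(w\circ_py_k)\circ_bz=(w\circ_cz)\circ_{p'}y_k.
\]
Let $c$ be elementary at $m$; this point lies above $l$, so $m\ne j$. Over $l$
the fiber maps of $p,p'$ are identities and those of $b,c$ equal $a_l$. Hence
$b$ is elementary at the point that $|p|$ sends to $m$. Also, $|c|$ sends the
point of $|T'^{k-1}|$ above $k$ to $j$. So if $e(F_k)>0$, the claim is (M2). If
$e(F_k)=0$, it is \eqref{equiv} for $(b,c,p',p)$, since $p^{-1}(m)$ is trivial
and $p'_m=(p'_l)_m=\id$.
\end{itemize}

\emph{Arbitrary morphisms.} For $g$ ordered and $\omega$ invertible, define
\begin{equation}\label{gamma2}
\gamma_{g\omega}(x;y\cdot\omega)=\gamma_g(x;y)\cdot\omega.
\end{equation}
If $g\omega=g'\omega'$ are two such factorizations, the ordered case applied to
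$a=\omega\omega'^{-1}:g'\to g$ shows that the two definitions agree. So
$\gamma_f$ is well defined for all $f$, and \eqref{star} holds for all
invertible~$a$.

Finally let $a$ be elementary, and write $f=g\sigma$ as in \Fac. Apply \BU\ to
$a$, $\sigma$ and the family of identities, obtaining $\sigma a=b\pi$.
By~\eqref{trivfib}, $b$ is elementary with the same nontrivial fiber as $a$; we
give it the same label. Comparing grades shows that $\pi$ is invertible, so
\eqref{equiv} yields
\[
(w\cdot\sigma)\cdot a=(w\cdot b)\cdot\pi.
\]
This also holds with a variable $y$ of $\oM(g)$ in place of $w$. Indeed,
consider the squares $\sigma_ia_i=b_i\pi_i$, $i\in|S|$. In all but one of them
$a_i$ and $b_i$ are identities. In the remaining one, by (O3), $\sigma_i$ is a
quasibijection and $\pi_i$ has identity fiber maps over the target of $b_i$, so
\eqref{equiv} applies again. Since $gb$ is ordered, the cases already proved
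give
\[
\gamma_f(x;y\cdot\sigma)\cdot a
=\big(\gamma_g(x;y)\cdot b\big)\cdot\pi
=\gamma_{gb\pi}\big(x;(y\cdot b)\cdot\pi\big)
=\gamma_{fa}\big(x;(y\cdot\sigma)\cdot a\big).\qedhere
\]
\end{proof}

\section{Proof of the comparison theorem}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The forgetful functor.} Let $\oP$ be an operad with an extended unit.
Write $\gamma_f[x;\dots]$ for $\gamma_f$ with $\eta_u$ inserted at every fiber
$u$ of grade $0$, only the other arguments being listed. For invertible $\omega$
and elementary $\phi$ put
\[
\omega^*x=\gamma_\omega[x],\qquad x\circ_\phi z=\gamma_\phi[x;z].
\]
By~\eqref{unit}, identities act trivially and (M3) holds. By
Definition~\ref{ext}, ${!^*}\eta_v=\eta_u$ for every map $u\to v$ of local
terminal objects. Inserting extended units into~\eqref{assoc} gives, in the
notation of Section~\ref{s4},
\begin{equation}\label{starP}
\gamma_f(x;y)\cdot a=\gamma_{fa}(x;y\cdot a)\quad\text{for basic $a$.}
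\end{equation}
For composable isomorphisms, and in the situations of (M1), (M2) and (M4), this
specializes to
\begin{align*}
\omega^*\sigma^*x&=\gamma_{\sigma\omega}[x],\\
(x\circ_\psi y)\circ_\phi z&=\gamma_{\psi\phi}[x;y\circ_{\phi_i}z],\\
(x\circ_{\psi'}y)\circ_{\phi'}z&=\gamma_{\psi'\phi'}[x;y,z]
 =(x\circ_{\psi''}z)\circ_{\phi''}y,\\
\sigma^*x\circ_{\phi'}z&=\gamma_{\sigma\phi'}[x;\eta_u\circ_{\phi'_j}z],
\qquad
\omega^*(x\circ_{\phi''}y)=\gamma_{\phi''\omega}[x;\omega_j^*y].
\end{align*}
In the third line $y$ and $z$ are placed at $i$ and $k$, and (M3) is used. The
four lines give functoriality, (M1), (M2) and (M4) respectively. So $\oP$ is a
unital Markl operad, and morphisms preserve this structure. Strict unitality and
$1$-connectedness are the same conditions for both structures.

\emph{The inverse.} Let $\oM$ be a $1$-connected unital Markl operad, and take
the families $\gamma$ of Proposition~\ref{yoneda}(ii) for all $S$. The first
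unit law in~\eqref{unit} holds by construction. The tower of $!:T\to U$ has the
single step $!$, so the second law is (M3) if $e(T)>0$, and the definition of
$\eta_T$ otherwise.

For associativity, fix $g:S\to R$. Regard both sides of~\eqref{assoc} as
families indexed by $f:T\to S$, with $X=\oM(R)\ot\oM(g)$. The left side is
equivariant because $\gamma$ is. So is the right side: for basic $a$,
\begin{align*}
\gamma_{gf}\Big(x;\big(\gamma_{f_i}(y_i;z|_i)\big)_i\Big)\cdot a
&=\gamma_{gfa}\Big(x;\big(\gamma_{f_i}(y_i;z|_i)\cdot a_i\big)_i\Big)\\
&=\gamma_{gfa}\Big(x;\big(\gamma_{f_ia_i}(y_i;z|_i\cdot a_i)\big)_i\Big),
\end{align*}
where $f_ia_i=(fa)_i$ by (O2) and $z|_i\cdot a_i=(z\cdot a)|_i$ by (O3). For
$f=\id$ and $z=\one$ both sides equal $\gamma_g(x;y)$. By
Proposition~\ref{yoneda}(i) they agree, so $(\oM,\gamma)$ is an $\ttO$-operad.

For basic $a$, equivariance gives $\gamma_a(x;\one\cdot a)=x\cdot a$. The tuple
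$\one\cdot a$ has $\eta_u$ at each fiber $u$ of grade $0$, and the label at the
fiber of positive grade, if there is one. Taking for $a$ a map of local terminal
objects, we see that the $\eta_u$ form an extended unit. Taking $a$ arbitrary,
we see that the forgetful functor returns $\oM$. Conversely, if $\oM$ comes from
an operad $\oP$, then the composition laws of $\oP$ are equivariant
by~\eqref{starP}, and so equal $\gamma$ by Proposition~\ref{yoneda}(i).

The functor is thus bijective on $1$-connected objects, and it is clearly
faithful. A morphism of $1$-connected unital Markl operads preserves everything
that occurs in \eqref{gamma} and~\eqref{gamma2}. Hence it preserves $\gamma$ and
the extended unit, and the functor is full on $1$-connected objects.
\end{proof}

\begin{thebibliography}{99}

\bibitem{pita}
M.~Batanin, J.~Kock and M.~Weber.
Pita factorisation in operadic categories.
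Preprint, arXiv:2512.22794.

\bibitem{duodel}
M.~Batanin and M.~Markl.
Operadic categories and duoidal Deligne's conjecture.
\emph{Adv. Math.} 285 (2015), 1630--1687.

\bibitem{env}
M.~Batanin and M.~Markl.
Operadic categories as a natural environment for Koszul duality.
\emph{Compositionality} 5(3) (2023). arXiv:1812.02935.

\bibitem{kodu}
M.~Batanin and M.~Markl.
Koszul duality for operadic categories.
\emph{Compositionality} 5(4) (2023). arXiv:2105.05198.

\bibitem{CP}
A.~H.~Clifford and G.~B.~Preston.
\emph{The algebraic theory of semigroups, Vol.~I}.
Mathematical Surveys 7, Amer. Math. Soc., 1961.

\bibitem{hackney}
P.~Hackney.
Operadic categories and 2-Segal sets.
arXiv:2312.00756.

\bibitem{models}
M.~Markl.
Models for operads.
\emph{Comm. Algebra} 24 (1996), 1471--1500.

\bibitem{handbook}
M.~Markl.
Operads and PROPs.
In \emph{Handbook of Algebra, Vol.~5}, Elsevier, 2008, 87--140.

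\bibitem{perm}
M.~Markl.
Permutads via operadic categories, and the hidden associahedron.
arXiv:1903.09192.

\bibitem{trnka}
D.~Trnka.
Category-colored operads, internal operads, and Markl $\mathbb O$-operads.
arXiv:2304.02446.

\end{thebibliography}

\end{document}
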